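\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[algo2e,ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\E{{\mathsf E}}
\def\P{{\mathsf P}}
\newcommand{\eps}{\epsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\poi}{\mathrm{Poi}}
\newcommand{\cg}{\mathcal G}
\newcommand{\cp}{\mathcal P}
\newcommand{\cb}{\mathcal B}
\newcommand{\bT}{\mathbb T}
\allowdisplaybreaks

\title{Sparse Network Alignment: An Efficient Algorithm with Optimal Matching Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
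This paper asks how many vertices an efficient algorithm can match in two correlated Erd\H os--R\'enyi graphs with constant average degree $\lambda$ and correlation $s$. Polynomial-time algorithms are known to match a positive fraction when $s$ is above Otter's threshold and $\lambda$ is large. We show that in this regime a polynomial-time algorithm attains the information-theoretically optimal fraction, and computes the posterior marginals of the hidden permutation, to any fixed accuracy. The optimal fraction is expressed through a tiling model on a branching process. The result follows from a boosting theorem that holds at every correlation once $\lambda s$ exceeds an absolute constant: any partial alignment with linearly many correct pairs and a negligible number of wrong pairs can be turned into an optimal one in nearly linear time. Moreover, for all $\lambda s>1$, the first phase of the algorithm attains the largest fraction that can be matched with a negligible number of errors.
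\end{abstract}

\section{Introduction}

\emph{\textbf{Network alignment.}}
In network alignment, two correlated graphs are observed without common vertex labels, and the task is to decide which vertices correspond. Deanonymization of social networks is a standard application~\cite{NS09}. Most of the theory concerns the correlated Erd\H os--R\'enyi model~\cite{PG11}, in which both graphs have average degree $\lambda$ and an edge of one graph is present in the other with probability $s$.

When $\lambda$ is constant, only some of the vertices can be matched. A positive fraction can be matched if and only if $\lambda s>1$~\cite{GLM21,DD23}. This can be done in polynomial time when $s>\sqrt\alpha$ and $\lambda$ is large, where $\alpha\approx0.338$ is Otter's constant~\cite{GLM24,GMS24,MWXY23,MM25}. Below $\sqrt\alpha$ there is evidence of computational hardness~\cite{DDL25,Li25}.

\emph{\textbf{The optimal overlap.}}
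These thresholds do not say how large the matched fraction can be. Du~\cite{Du25} showed that, with unlimited computation, it lies between the relative sizes of the $2$-core and of the giant component of the intersection graph. He left its value at constant degree open. The difficulty comes from the trees that hang from the core, whose vertices can be guessed with positive probability but cannot be identified.

Wang and Ying~\cite{WY26} obtained explicit vertex-wise matching probabilities for an efficient algorithm that aligns a diffusion tree with a network. In their Remark~4 they compare these probabilities with Du's benchmark for two fully observed graphs, and ask whether the information-theoretic optimum can be reached efficiently. We study this question for two fully observed graphs.

\emph{\textbf{Our results.}}
Our algorithm starts from a \emph{hint}, which is a partial alignment with linearly many correct pairs and $o(n)$ wrong ones. The existing algorithms based on tree correlation tests produce such a hint.
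\begin{itemize}
\item \emph{Optimal matching probabilities.} Suppose that $\lambda s$ exceeds an absolute constant; for $s\ge 1/2$ it suffices that $\lambda s\ge10$. We identify a constant $p^*(\lambda,s)$ that no estimator can beat, and we attain it from any hint in nearly linear time.
\item \emph{No computational gap above Otter's threshold.} For $s>\sqrt\alpha$ and large constant $\lambda$, the posterior marginals can be approximated in polynomial time without side information. Efficient algorithms therefore attain the Bayes-optimal overlap, whether or not the output is required to be a permutation.
\item \emph{Optimal matching with negligible errors.} For all $\lambda s>1$, any hint can be completed to the $2$-core, and no estimator with $o(n)$ errors matches more.
\end{itemize}

\emph{\textbf{Comparison to existing guarantees.}}
Earlier efficient algorithms at constant degree come with lower bounds on their overlap but no matching converse. Those of~\cite{GLM24,MWXY23,MM25} also keep the number of errors negligible, and we show that this has a price. For fixed $s$ and large $\lambda$, every such algorithm misses at least a fraction $(1+o(1))\lambda s\,e^{-\lambda s}$ of the vertices. The optimal rule misses only $(1+o(1))e^{-\lambda s}$.

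Our main theorem is a counterpart of the theorem of Mossel, Neeman and Sly~\cite{MNS16} on optimal recovery in block models. Like theirs, it refines a rough estimate locally and assumes a large signal-to-noise ratio. We do not prove that $p^*$ is optimal for all $\lambda s>1$.

\section{Model}\label{sec:model}

\emph{\textbf{Correlated Erd\H os--R\'enyi graph pair model.}}
Fix $\lambda>0$ and $s\in(0,1)$. Two graphs are obtained from a parent graph $\mathrm{ER}(n,\frac{\lambda}{ns})$ by keeping each edge with probability $s$, independently for the two graphs. The first graph $G_1$ has vertex set $V$. The second is relabeled by a uniformly random bijection $\pi^*:V\to\tilde V$ and is called $G_2$. We write
\[
\mu=\lambda s,\qquad \nu=\lambda(1-s),
\]
and assume $\mu>1$ throughout.

We use an equivalent construction. Let $r=\nu/(n-\lambda)$, and define $p$ by $(1-p)(1-r)=1-\lambda/n$, so that $np\to\mu$. Take independent graphs $H\sim\mathrm{ER}(n,p)$ and $N_1,N_2\sim\mathrm{ER}(n,r)$ on $V$, and set
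\[
G_1=H\cup N_1,\qquad G_2=\pi^*(H\cup N_2).
\]
Each pair of edge indicators then has the required law. The graph $H$ differs from the intersection graph only by edges of $N_1\cap N_2$, whose expected number is bounded.

\emph{\textbf{Giant and core.}}
The \emph{giant} is the largest component of $H$, and the \emph{core} is its $2$-core. Let $\sigma^*$ be the restriction of $\pi^*$ to the core. Define $\theta\in(0,1)$, $\mu_*<1$ and $\gamma$ by
\[
1-\theta=e^{-\mu\theta},\qquad \mu_*=\mu(1-\theta),\qquad \gamma=\theta(1-\mu_*).
\]
The relative sizes of the giant and the core converge in probability to $\theta$ and $\gamma$~\cite{Pit90}.

\emph{\textbf{Estimators and hints.}}
An estimator is a possibly randomized function of $(G_1,G_2)$ that returns a map $\hat\pi:V\to\tilde V$. Its overlap is $\ov(\hat\pi)=\frac1n|\{v:\hat\pi(v)=\pi^*(v)\}|$. A \emph{partial alignment} is a partial injection from $V$ to $\tilde V$, viewed as a set of pairs. A pair $(v,u)$ is correct if $u=\pi^*(v)$.

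A \emph{$\delta$-hint} is a random partial alignment that has $o(n)$ wrong pairs in expectation and, with high probability, at least $\delta n$ correct pairs in the giant. It may depend on the graphs and on $\pi^*$ in any way.

\section{Preliminary: Tilings of the Glued Graph}\label{sec:tilings}

We now describe the inference problem that remains once the core has been matched.

\emph{\textbf{The glued graph.}}
Given a partial alignment $\sigma$, take the disjoint union of $G_1$ and $G_2$ and identify $v$ with $\sigma(v)$ whenever the latter is defined. The identified vertices are \emph{anchors}. The other vertices are \emph{loose}, and are called left or right according to the graph they come from. Deleting all edges between two anchors gives the \emph{glued graph} $\cg(\sigma)$.

\emph{\textbf{Tiles.}}
There are two kinds of tiles.
\begin{itemize}
\item A \emph{free tile} is a tree subgraph on $k\ge1$ loose vertices of one side. Its weight is $w(t)=(\mu/\nu)^{k-1}$. If $k=1$, it is a \emph{monomer}.
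\item A \emph{hanging tile} consists of an anchor, a left and a right rooted tree subgraph on $k\ge1$ loose vertices each, two edges joining the roots to the anchor, and a root-preserving isomorphism between the trees. The tile \emph{pairs} each of its loose vertices with its image. Its weight is $w(t)=(\mu e^{\mu}/\nu^2)^k$.
\end{itemize}
We write $|t|$ for the number of loose vertices of $t$. A \emph{tiling} is a family of tiles that covers each loose vertex exactly once. Different tiles may share an anchor.

In $\cg(\sigma^*)$, each small tree component of $H$ gives a free tile on each side. Each tree of $H$ attached to the core by one edge gives a hanging tile, paired by $\pi^*$. We denote this family of true tiles by $X$.

\emph{\textbf{The limiting tree.}}
Let $\bT$ be the Galton--Watson tree in which each vertex has, independently, $\poi(\mu)$ children joined by \emph{common} edges, $\poi(\nu)$ joined by \emph{left} edges, and $\poi(\nu)$ joined by \emph{right} edges. Left and right edges are also called \emph{noise} edges. A vertex is an anchor if two infinite common paths start from it along different edges.

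Split every other vertex into a left and a right loose copy. Place each common edge on both sides and each noise edge on its own side, and delete the edges between anchors. Let $o$ be the root of $\bT$, or its left copy if it was split, and let $T$ be the component of $o$. The common edges define a tiling of $T$, again denoted by $X$.

The graph $T$ is a tree. Indeed, a cycle would project to a closed walk in $\bT$, so it would use both copies of each projected edge. All its edges would then be common. It would also contain two anchors, and a common path between two anchors consists of anchors.

For a right loose vertex $u$ of $T$, define
\begin{equation}\label{eq:pstar}
Q(u)=\P(X\text{ pairs $o$ with }u\mid T),\qquad
p^*(\lambda,s)=\gamma+\E\Big[\max_u Q(u)\Big],
\end{equation}
where an empty maximum is $0$. Conditioning on $T$ reveals which vertices are left, right or anchors, but not which edges are common. Vertices carry independent uniform labels so that they can be named. When $T$ is finite, Proposition~\ref{prop:gibbs} below shows that $Q(u)$ is a ratio of two finite sums over tilings, each tiling having weight $\prod_t w(t)$.

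Let $B_R$ be the ball of radius $R$ around $o$. We set $Q_R(u)=\P(X\text{ pairs $o$ with }u\mid B_R)$ for $u\in B_R$, and $Q_R(u)=0$ otherwise. These numbers do not depend on $n$. They can be computed to any accuracy by summing over the first $R+1$ generations of $\bT$, where each vertex of the last generation independently starts an infinite common path with probability $\theta$.

\section{Proposed Algorithm and Main Results}

\subsection{Proposed algorithm}
Algorithm~\ref{alg} has integer parameters $\ell\le L$, $R$ and $K$, none of which grows with $n$. It has two phases.

\textbf{\underline{Core completion:}}
Let $\sigma_0$ be the hint. A pair $(v,u)\in V\times\tilde V$ is \emph{accepted} if there are two paths from $v$ in $G_1$ with different first edges, and two paths from $u$ in $G_2$ with different first edges, such that the following holds. For $i=1,2$, the $i$-th paths in the two graphs have the same length, this length lies in $[\ell,L]$, and their endpoints form a pair of $\sigma_0$.

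\textbf{\underline{Local inference:}}
The algorithm glues the graphs along the accepted pairs and evaluates $Q_R$ around each remaining vertex. This uses a finite table, indexed by the possible values of $B_R$ with at most $K$ vertices.

\begin{algorithm2e}[ht]
\caption{Optimal alignment from a hint}\label{alg}
\DontPrintSemicolon
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}
\Input{Graphs $G_1,G_2$, hint $\sigma_0$, parameters $\lambda,s,\ell,L,R,K$}
\Output{A partial alignment $\hat\sigma$, a sparse matrix $\hat P$, and a map $\hat\pi$}
Stop with an arbitrary output if some degree exceeds $\log n$\;
$\hat\sigma\gets$ the accepted pairs that share no vertex with another accepted pair\;
$\hat P\gets0$\;
\For{$v\in V$}{
 \uIf{$\hat\sigma(v)$ is defined}{$\hat P(v,\hat\sigma(v))\gets1$}
 \ElseIf{the $R$-ball of $v$ in $\cg(\hat\sigma)$ is in the table}{$\hat P(v,\cdot)\gets Q_R(\cdot)$, evaluated on this ball}
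 $\hat\pi(v)\gets\arg\max_u\hat P(v,u)$, with ties broken by vertex label\;
}
\Return{$\hat\sigma,\hat P,\hat\pi$}
\end{algorithm2e}

Each hint pair is the endpoint of $(\log n)^{O(1)}$ pairs of paths of length at most $L$. Listing and sorting them shows that the running time is $n(\log n)^{O(1)}$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
There is an absolute constant $\mu_0$ with the following property. Suppose that
\begin{equation}\label{eq:cond}
\lambda s\ge\mu_0\qquad\text{or}\qquad 10\,\nu(\nu+1)\mu_*<(1-\mu_*)^2 .
\end{equation}
\begin{enumerate}
\item[(a)] Every estimator, even one that is given $\sigma^*$, has expected overlap at most $p^*(\lambda,s)+o(1)$.
\end{enumerate}
Moreover, for all $\delta,\eps>0$, the parameters of Algorithm~\ref{alg} can be chosen so that the following holds for every $\delta$-hint and all large $n$.
\begin{enumerate}
\item[(b)] $\E[\ov(\hat\pi)]\ge p^*(\lambda,s)-\eps$.
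\item[(c)] If the hint is computed from $(G_1,G_2)$, then
\begin{equation}\label{eq:marginals}
\frac1n\sum_{v\in V}\E\max_{u\in\tilde V}\big|\hat P(v,u)-\P(\pi^*(v)=u\mid G_1,G_2)\big|\le\eps .
\end{equation}
In this case a maximum-weight assignment for $\hat P$ has expected overlap within $2\eps$ of the best estimator that returns a bijection.
\end{enumerate}
\end{theorem}

The second inequality in~\eqref{eq:cond} holds whenever $s\ge1/2$ and $\lambda s\ge10$, since then $\nu\le\mu$ and $\mu_*\le1.01\mu e^{-\mu}$. It also holds for every $\lambda>1$ once $s$ is close enough to $1$.

To obtain a hint, we use the following known result (\cite[Theorem~2]{GLM24} with the positive result of~\cite{GMS24}; see also~\cite[Theorem~1.1]{MM25}). For each $s>\sqrt\alpha$ there is a constant $\lambda(s)$ such that, for $\lambda\ge\lambda(s)$, the polynomial-time algorithm MPAlign returns a partial alignment that has, with high probability, $\Omega(n)$ correct pairs and $o(n)$ wrong pairs. By Lemma~\ref{lem:free} below, only $o(n)$ of the correct pairs lie outside the giant, so this output is a hint. Since $\sqrt\alpha>1/2$, we obtain the following.

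\begin{corollary}\label{cor:otter}
Let $\sqrt\alpha<s<1$ and $\lambda\ge\max\{\lambda(s),10/s\}$. The optimal expected overlap converges to $p^*(\lambda,s)$. For every $\eps>0$, a polynomial-time algorithm that sees only $(G_1,G_2)$ satisfies (b) and (c) of Theorem~\ref{thm:main}. The exponent of its running time does not depend on $\eps$.
\end{corollary}

Our second theorem does not need~\eqref{eq:cond}.

\begin{theorem}\label{thm:core}
Let $\lambda s>1$ and $\delta,\eps>0$. For suitable $\ell,L$ and every $\delta$-hint, the output $\hat\sigma$ has in expectation $o(n)$ wrong pairs and, for large $n$, at least $(\gamma-\eps)n$ correct pairs. Conversely, any partial alignment computed from $(G_1,G_2)$ with $o(n)$ wrong pairs in expectation has expected size at most $(\gamma+o(1))n$.
\end{theorem}

\begin{remark}[Below Otter's threshold]
The first alternative in~\eqref{eq:cond} allows every $s$. A uniformly random set of seeds of any fixed positive density is a hint. So is the output of the exponential-time one-sided estimator of~\cite{Du25}. Thus, when $\lambda s\ge\mu_0$, the only computational obstacle to optimal alignment is finding a hint.
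\end{remark}

\begin{remark}[The gain from guessing]\label{rem:gain}
For fixed $s$ and $\lambda\to\infty$,
\[
1-p^*=(1+o(1))e^{-\lambda s},\qquad 1-\gamma=(1+o(1))\lambda s\,e^{-\lambda s}.
\]
The second formula follows from the definition of $\gamma$, and the first is proved in Appendix~\ref{app:clusters}.
\end{remark}

\section{Proof Sketch of the Main Results}
The proof rests on three propositions, which are stated in Appendix~\ref{app:main}.

\subsection{Core completion}
In a tree, two correct hint pairs lying in different directions determine a vertex by its distances to them. Accepted pairs are therefore almost always correct. The giant has no sparse cut into two large parts, so any linear-size subset of it is within bounded distance of almost all of it. Hence almost every core vertex finds correct hint pairs in two directions, however the hint was chosen.

\subsection{Local form of the posterior}
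Given the core, the two graphs must contain the same number of free tiles of each shape. This constraint is global. We remove it by a switching argument, in which a local change on one side is compensated at a distant place on the other side. Counting these places produces the weights $w(t)$.

\subsection{Absence of long-range dependence}
It remains to show that distant tiles carry no information about the tile at $o$. We superimpose the true tiling and an independent posterior sample, and show that all clusters of overlapping tiles are finite. For small $\nu$ this holds because $T$ is finite.

For large $\nu$, the tree $T$ can be infinite and the clusters are long. Most tiles have two loose vertices, so clusters consist mainly of paths. They end at monomers and branch at tiles with $|t|\ge3$. Let $\xi$ be the density of monomers in infinite clusters. By mass transport, the density of vertices of branching tiles in infinite clusters is at least $\xi$.

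On the other hand, follow an infinite cluster away from a branching tile until it passes through a vertex whose two tiles share no edge. What lies beyond that vertex can be compared with the surroundings of a typical monomer, which contributes a factor $\xi$. Branching tiles are much rarer than monomers, and a first-moment bound shows that the same density is at most $\xi/2$. Hence $\xi=0$, and this rules out infinite clusters.

\section{Conclusion}
Above Otter's threshold and at large constant degree, efficient algorithms can match as many vertices as any estimator. Three questions remain open. The first is whether condition~\eqref{eq:cond} can be removed; it enters only through Proposition~\ref{prop:clusters}. The second is whether the hint can be replaced by an arbitrary bijection with positive overlap. The third is how the results change when the first graph is observed only through diffusion, as in~\cite{WY26}.

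\appendices

\section{Related Work}
Cores of the intersection graph underlie the exponential-time estimators of~\cite{CKMP19,Du25}; see~\cite{Vas26} for inhomogeneous models. For growing degrees, efficient algorithms match almost all vertices above Otter's threshold~\cite{MWXY23,CWY26a,CWY26b}, so the question of the optimal fraction is specific to constant degree. The message-passing scores of~\cite{GLM24,PSSZ22} compare two neighborhoods at a time. They do not account for the competition between different candidate matches for the same vertex, which is what the tiling model describes. Local approximation of the posterior has also been studied for planted matchings~\cite{FWY26}.

Several of our tools come from earlier work. Core completion combines the use of distant seeds~\cite{MX20} with the dangling-tree argument of~\cite{GM20}. Lemma~\ref{lem:free} uses the symmetry between small components, as in~\cite{GLM21}. If only tiles with $|t|\le2$ were present, our model would be a monomer--dimer system, which has no phase transition~\cite{HL72}. The comparison of two independent samples follows van den Berg's treatment of that system~\cite{vdB99}. The main new step is the control of larger tiles, uniformly in $\nu$.

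\section{Notation and Standard Facts}
In the finite model, $o$ is a uniformly random vertex of $V$, independent of everything else, and $D=(G_1,G_2,\sigma^*,o)$. The ball $B_R$ is taken in $\cg(\sigma^*)$. In both the finite and the limiting model, $X_R$ is the set of tiles of $X$ contained in $B_R$, and $S_R$ is the set of loose vertices that they cover. If $t$ belongs to a family of tiles $\omega$, then $\omega\ominus t$ is the family in which $t$ is replaced by monomers. We write $B^U_R(v)$ for balls in the union graph $U=H\cup N_1\cup N_2$.

We use the following facts.
\begin{enumerate}
\item[(F1)] For fixed $R$, the ball $B^U_R(o)$, with its edge types and with membership in the giant and the core marked, converges in total variation to the corresponding ball of $\bT$. This follows from the usual local limit and the limiting sizes of the giant and the core~\cite{Pit90,JLR00}. Hence $(B_{R'},X_R)$ converges to its counterpart in $T$ for all $R'\ge R$.
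\item[(F2)] The second moment of $|B_R^U(o)|$ is bounded in $n$. By Cauchy--Schwarz, every random set $A\subseteq V$ satisfies $\E\sum_{v\in A}|B^U_R(v)|\le C_R(n\,\E|A|)^{1/2}$. With high probability, $U$ has maximum degree at most $\log n$.
\item[(F3)] For every $\eta>0$ there is $c>0$ such that, with high probability, every partition of the giant into two parts of size at least $\eta n$ has at least $cn$ crossing edges of $H$~\cite{LM01}.
\item[(F4)] Local limits of finite graphs are unimodular, that is, they satisfy the mass-transport principle. A unimodular random connected graph that is almost surely infinite has expected root degree at least $2$~\cite[Theorem~6.1]{AL07}.
\end{enumerate}
Since the model is symmetric in its two sides, the left root $o$ may be used for any mass transport between loose vertices that respects this symmetry.

\emph{\textbf{The posterior.}}
Given $(G_1,G_2)$, the probability of a value of $(H,\pi^*)$ with $H\subseteq G_1$ and $\pi^*(H)\subseteq G_2$ is proportional to $\kappa^{|E(H)|}$, where
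\[
\kappa=\frac{p}{(1-p)r^2}=(1+o(1))\frac{n\mu}{\nu^2}.
\]
Define the \emph{state} $h=(H_1,H_2,\sigma)$, where $H_1=H$, $H_2=\pi^*(H)$, and $\sigma$ is the restriction of $\pi^*$ to the giant. Let $n_\tau$ be the number of components of $H_1$ outside the giant that have isomorphism type $\tau$. Given $D$ and $h$, the rest of $\pi^*$ is a uniformly random isomorphism between the remaining components of $H_1$ and $H_2$. Therefore, for the states compatible with $D$,
\begin{equation}\label{eq:posterior}
\P(h\mid D)\ \propto\ \kappa^{|E(H_1)|}\prod_\tau n_\tau!\,\aut(\tau)^{n_\tau}.
\end{equation}

\begin{lemma}\label{lem:free}
$\E\max_u\P(o\text{ is outside the giant},\ \pi^*(o)=u\mid D)\to0$.
\end{lemma}
\begin{proof}
Given $D$ and $h$, a vertex in a small component of type $\tau$ has any given image with probability at most $1/n_\tau$. For each fixed tree $\tau$, we have $n_\tau\to\infty$ in probability. By (F1), the limiting probability that $o$ is neither in the giant nor in a tree component with at most $k$ vertices tends to $0$ as $k\to\infty$.
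\end{proof}

\section{Proof of the Main Theorems}\label{app:main}

\begin{proposition}\label{prop:core}
For all $\delta,\eta>0$ there are $\ell,L$ such that, for every $\delta$-hint, $\hat\sigma$ has $o(n)$ wrong pairs in expectation and $\E|\hat\sigma\triangle\sigma^*|\le\eta n$ for large $n$.
\end{proposition}

\begin{proposition}\label{prop:gibbs}
Fix $R$. In the finite model,
\begin{equation}\label{eq:finitegibbs}
\max_{\omega,\ t\in\omega}\big|\P(X_R=\omega\mid D)-w(t)\,\P(X_R=\omega\ominus t\mid D)\big|\to0
\end{equation}
in probability, where $\omega$ ranges over families of tiles in $B_R$ with disjoint sets of loose vertices. In the limiting model, almost surely, every tile $t$ of $T$ and every measurable set $\mathcal A$ of tilings satisfy
\begin{equation}\label{eq:gibbs}
\P(t\in X,\ X\ominus t\in\mathcal A\mid T)
=w(t)\,\P(\text{all loose vertices of $t$ are monomers of }X,\ X\in\mathcal A\mid T).
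\end{equation}
\end{proposition}

Let $X'$ be a conditionally independent copy of $X$ given $T$. Join a tile of $X$ to a tile of $X'$ if they share a loose vertex, and call the connected components \emph{clusters}. A tile present in both tilings is counted twice.

\begin{proposition}\label{prop:clusters}
There is an absolute constant $\mu_0$ such that, under~\eqref{eq:cond}, all clusters are almost surely finite.
\end{proposition}

These propositions are proved in Appendices~\ref{app:core}, \ref{app:gibbs} and~\ref{app:clusters}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the distribution proportional to $\prod_tw(t)$ on the tilings of $S_R$ by tiles contained in $B_R$. Let $\phi_R(u)$ be the probability that it pairs $o$ with $u$. This is a function of $(B_R,S_R)$, and it vanishes if $o\notin S_R$. In the limiting model, let $b_R$ be the probability that $o$ is loose and its cluster is not contained in $B_R$. By Proposition~\ref{prop:clusters}, $b_R\to0$.

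\emph{Step 1: the limiting model.}
By~\eqref{eq:gibbs}, given $(T,S_R,S'_R)$, the families $X_R$ and $X'_R$ are independent and have the distributions just described. When the cluster of $o$ is contained in $B_R$, exchange its tiles between the two families. This involution preserves $S_R$, $S_R'$ and the product of all weights, and it exchanges the two tiles at $o$. Hence $\E\sum_u|\phi_R(u)-\phi'_R(u)|\le2b_R$. Averaging over $X'$ gives
\[
\E\sum_u|\phi_R(u)-Q(u)|\le3b_R .
\]
By martingale convergence, $Q_R(u)\to Q(u)$ for each $u$. Since $\E\sum_uQ_R(u)\le\E\sum_uQ(u)$, Scheff\'e's lemma gives $\E\sum_u|Q_R(u)-Q(u)|\to0$. Thus
\[
d_R:=\E\sum_u|\phi_R(u)-Q_R(u)|\to0 .
\]

\emph{Step 2: the posterior given the core.}
Let $P(u)=\P(\pi^*(o)=u\mid D)$. Let $P^\circ$ be the row that the algorithm would compute at $o$ if $\hat\sigma$ were $\sigma^*$. It is a function of $D$, and it equals $P$ when $o$ is an anchor.

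The size of $B_R$ is tight. Applying~\eqref{eq:finitegibbs} to the tiles of $\omega$ one at a time shows that, up to an error vanishing in probability, $\P(X_R=\omega\mid D)$ is $\prod_{t\in\omega}w(t)$ times a function of $D$ and of the set covered by $\omega$. Consequently,
\[
\E\sum_u\big|\P(X_R\text{ pairs $o$ with }u\mid D)-\E[\phi_R(u)\mid D]\big|\to0 .
\]
If $o$ is loose and is not paired by $X_R$, then it is outside the giant or outside $S_R$. Lemma~\ref{lem:free}, Jensen's inequality and (F1) now give
\begin{equation}\label{eq:ideal}
\limsup_n\E\max_u|P(u)-P^\circ(u)|\le d_R+b_R+\P(|B_R|>K).
\end{equation}
The right side is arbitrarily small for large $R$ and then large $K$. In the same order of limits, $\E\max_uP^\circ(u)$ tends to $p^*$. Therefore $\E\max_uP(u)\to p^*$, which proves (a). It also follows that the guess $\arg\max_uP^\circ(u)$ succeeds with probability arbitrarily close to $p^*$.

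\emph{Step 3: the algorithm.}
Let $A$ be the set of $v\in V$ such that $v$ or $\pi^*(v)$ occurs in a pair of $\hat\sigma\triangle\sigma^*$. If $B^U_{R+1}(o)$ avoids $A$ and the algorithm does not stop early, then $\hat P(o,\cdot)=P^\circ$. By (F2) and Proposition~\ref{prop:core}, this fails with probability at most $C_{R+1}\sqrt{2\eta}+o(1)$. Choosing $\eta$ after $R$ and $K$ proves (b), and gives $\E\max_u|\hat P(o,u)-P(u)|\le\eps$.

If the hint is computed from the graphs, then $\hat P$ is a function of the graphs and of independent randomness. Conditioning on these variables and on $o$, Jensen's inequality yields~\eqref{eq:marginals}. By~\eqref{eq:marginals}, the expected overlap of any estimator $\pi$ is within $\eps$ of $\frac1n\E\sum_v\hat P(v,\pi(v))$. A maximum-weight assignment maximizes this sum over bijections, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
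The first assertion follows from Proposition~\ref{prop:core}. For the converse, let $\mathcal E$ be the event that $o$ is outside the core and is matched by the estimator. The assumption on wrong pairs and Lemma~\ref{lem:free} give $\P(\mathcal E,\ o\text{ is a monomer})\to0$. Let $W_R$ be the total weight of the tiles in $B_R$ that cover $o$. Summing~\eqref{eq:finitegibbs} gives, up to an error vanishing in probability,
\[
\P(o\in S_R\mid D)\le W_R\,\P(o\text{ is a monomer}\mid D).
\]
The event $\mathcal E$ depends only on $D$ and independent randomness, and $W_R$ is tight. Hence $\P(\mathcal E,\ o\in S_R)\to0$. The limiting probability that $o$ is loose and outside $S_R$ tends to $0$ as $R\to\infty$, because tiles are finite. Thus $\P(\mathcal E)\to0$.
\end{proof}

\section{Proof of Proposition~\ref{prop:core}}\label{app:core}

Call $v\in V$ \emph{clean} if $B^U_{2L}(v)$ induces a tree, has no edge of $N_1\cap N_2$, and has no vertex $a$ such that $a$ or $\pi^*(a)$ occurs in a wrong hint pair. By (F1) and (F2), for fixed $L$ the expected number of vertices that are not clean is $o(n)$.

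\subsection{Accepted pairs are correct}
Suppose that $(v,\pi^*(v'))$ is accepted and that $v$ or $v'$ is clean. The two hint pairs used are then correct; call their left endpoints $a_1,a_2$. Pull the two paths in $G_2$ back to $V$ by $\pi^*$. All four paths lie in the $2L$-ball of the clean vertex.

In this tree, the path from $a_1$ to $a_2$ is the union of the two paths from $v$, and also the union of the two paths from $v'$. Both vertices have the same distance from $a_1$, so $v=v'$. The edges of the path are present in both graphs and hence belong to $H$.

Thus $\hat\sigma$ has $o(n)$ wrong pairs in expectation, and an accepted pair at a clean vertex is never discarded. Moreover, a clean accepted vertex starts two paths of length $\ell$ in $H$ with different first edges. By (F1), we can fix $\ell\ge1$ so that, for large $n$, the expected number of such vertices outside the core is at most $\eta n/3$.

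\subsection{Most core pairs are accepted}
Let $A$ be the set of vertices of the giant that the hint matches correctly. Fix $\eta'\in(0,\delta)$, let $c$ be given by (F3) for $\eta'$, and set $L_0=\lceil\mu/c\rceil$ and $L=\ell+2L_0$. Let $F$ be the set of vertices of the giant at distance greater than $L_0$ from $A$ in $H$.

With high probability, $|F|<\eta'n$. Otherwise, for each $j=0,\ldots,L_0$, at least $cn$ edges would join the vertices at distances $j$ and $j+1$ from $A$. This is impossible when $H$ has at most $\mu n$ edges.

Call a directed edge of the core \emph{bad} if every non-backtracking walk in the core of length $\ell+L_0$ that starts with it ends in $F$. The core has minimum degree at least two, so the non-backtracking random walk on it preserves the uniform measure on directed edges. The number of bad edges is therefore at most $\sum_{v\in F}\deg_H(v)$. By (F2), its expectation is at most $\eta n/3$ for small $\eta'$ and large $n$.

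Let $v$ be a clean core vertex with no bad outgoing edge. Two different edges at $v$ lead to vertices $b_1,b_2\notin F$ at distance $\ell+L_0$. Choose $a_i\in A$ within distance $L_0$ of $b_i$ in $H$. Since the ball around $v$ is a tree, the paths from $v$ to $a_1$ and $a_2$ lie in $H$, start with different edges, and have lengths in $[\ell,L]$. Hence $(v,\pi^*(v))$ is accepted. Adding the exceptional sets proves the proposition. \qed

\section{Proof of Proposition~\ref{prop:gibbs}}\label{app:gibbs}

By tightness, we may assume that $B_R$ has at most $K$ vertices for a fixed $K$, and that all degrees are at most $\log n$. For a tree $\tau$ with $k\le K$ vertices, let $m^{(i)}_\tau$ be the number of subgraphs of $G_i$ isomorphic to $\tau$ whose vertices are all isolated in $H_i$. The edges of such a subgraph are noise edges, which are independent of $H$. The usual second-moment calculation gives
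\begin{equation}\label{eq:counts}
\frac{n_\tau}{n}\to\frac{\mu^{k-1}e^{-\mu k}}{\aut(\tau)},\qquad
\frac{m^{(i)}_\tau}{n}\to\frac{\nu^{k-1}e^{-\mu k}}{\aut(\tau)}
\end{equation}
in probability. Write $n_\bullet$ for the number of isolated vertices of $H_1$.

Call a state \emph{$\eta$-regular} if its giant has at least $(\theta-\eta)n$ vertices, its other components have at most $\eta n$ vertices each, and all ratios in~\eqref{eq:counts} are within $\eta$ of their limits. For fixed $\eta$, the conditional probability given $D$ of an irregular state tends to $0$ in probability.

The moves below, and their inverses, change component sizes by $O(1)$ and the counts in~\eqref{eq:counts} by $(\log n)^{O(1)}$. For small $\eta$ they send $\eta$-regular states to $2\eta$-regular states and preserve $D$. Fix $D$, $\omega$ and $t\in\omega$. There is nothing to prove if $t$ is a monomer.

\noindent\underline{\textbf{Case 1. $t$ is a hanging tile with $k$ pairs:}}
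Given a state $h$ with $X_R=\omega$, delete the edges of $t$ from $H_1$ and $H_2$, and delete its pairs from $\sigma$. The new state $h'$ has $X_R=\omega\ominus t$. Conversely, $t$ can be inserted in exactly one way into a state with $X_R=\omega\ominus t$. By~\eqref{eq:posterior}, with counts taken in $h$,
\[
\frac{\P(h\mid D)}{\P(h'\mid D)}=\frac{\kappa^k}{(n_\bullet+1)\cdots(n_\bullet+k)}=(1+O(\eta))\,w(t).
\]

\noindent\underline{\textbf{Case 2. $t$ is a free tile of type $\tau$ with $k\ge2$ vertices:}}
By symmetry, assume that $t$ is on the left. Given $h$ with $X_R=\omega$, delete the edges of $t$ from $H_1$. Also delete from $H_2$ the edges of a component of type $\tau$ that avoids $B_R$. There are $n_\tau-O(1)$ choices, and each gives a state $h'$ with $X_R=\omega\ominus t$ and
\[
\frac{\P(h\mid D)}{\P(h'\mid D)}=\frac{\kappa^{k-1}n_\tau\aut(\tau)}{(n_\bullet+1)\cdots(n_\bullet+k)} .
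\]
Conversely, given $h'$, insert $t$ into $H_1$, and insert into $H_2$ a copy of $\tau$ in $G_2$ whose vertices are isolated in $H_2$ and avoid $B_R$. There are $m^{(2)}_\tau-o(n)$ choices. The displayed ratio, times the number of backward choices, divided by the number of forward choices, is
\[
(1+O(\eta))\,\frac{\kappa^{k-1}\aut(\tau)\,m_\tau^{(2)}}{(ne^{-\mu})^k}=(1+O(\eta))\Big(\frac\mu\nu\Big)^{k-1}=(1+O(\eta))\,w(t).
\]

In both cases, summing over the moves gives, for large $n$,
\begin{align*}
\P(X_R=\omega,\ \eta\text{-regular}\mid D)&\le(1+O(\eta))\,w(t)\,\P(X_R=\omega\ominus t\mid D),\\
w(t)\,\P(X_R=\omega\ominus t,\ \eta\text{-regular}\mid D)&\le(1+O(\eta))\,\P(X_R=\omega\mid D).
\end{align*}
The constants depend only on $K,\lambda,s$. Letting $n\to\infty$ and then $\eta\to0$ proves~\eqref{eq:finitegibbs}.

Every ball $B_{R'}$ is a function of $D$. Multiply the difference in~\eqref{eq:finitegibbs} by a bounded function of $(B_{R'},\omega,t)$ supported on balls of bounded size, sum over $(\omega,t)$, and take expectations. By (F1), the limiting model satisfies $\P(X_R=\omega\mid T)=w(t)\P(X_R=\omega\ominus t\mid T)$. The families $X_R$ increase to $X$ as $R\to\infty$, so~\eqref{eq:gibbs} follows. \qed

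\section{Proof of Proposition~\ref{prop:clusters}}\label{app:clusters}

\subsection{Small $\nu$: the tree is finite}
Call a component of the common edges of $T$ a \emph{clump}. It is either a free tile or an anchor with its hanging tiles. Let $\chi$ be the expected number of loose vertices in the clump of $o$.

The finite common tree that hangs from an anchor in $\bT$, including the anchor, is a $\poi(\mu_*)$ Galton--Watson tree. Its size $Y$ has mean $(1-\mu_*)^{-1}$ and variance $\mu_*(1-\mu_*)^{-3}$. A common component conditioned to be finite has the same law. By mass transport,
\[
\chi=\frac{1-\theta}{1-\mu_*}+2\gamma\,\E[Y(Y-1)]
=\frac{1-\theta}{1-\mu_*}+2\theta\Big(\frac{\mu_*}{(1-\mu_*)^2}+\frac{\mu_*}{1-\mu_*}\Big)
\le\frac{5\mu_*}{(1-\mu_*)^2}.
\]

Explore $T$ one clump at a time. A loose vertex has $\poi(\nu)$ noise edges leading to independent copies of the root clump, up to an exchange of sides. An anchor has $\poi(2\nu)$ such edges, and only those ending at a loose vertex are kept. A clump that has a loose root and an anchor has at least two loose vertices, so this event has probability at most $\chi/2$. The mean offspring matrix for the types (loose, anchor) is therefore entrywise at most
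\begin{equation}\label{eq:matrix}
\begin{pmatrix}\nu\chi&\nu\\2\nu\chi&\nu\chi\end{pmatrix}.
\end{equation}
Its spectral radius is $\nu\chi+\nu\sqrt{2\chi}$, which is below $1$ if $2\nu(\nu+1)\chi<1$. Under the second alternative in~\eqref{eq:cond}, $T$ is thus almost surely finite.

This also proves Remark~\ref{rem:gain}. For fixed $s$ and large $\lambda$, the probability that $o$ is a loose vertex of a hanging tile and its clump has more than two loose vertices is $O(\mu_*^2)$. The probability that it is such a vertex and its clump has exactly two is $O(\mu_*)$. In the latter case, by~\eqref{eq:matrix}, $T$ has a further loose vertex with probability $O(\mu^2\mu_*)$. Guessing the right loose vertex when it is unique gives $\theta-O(\mu^2\mu_*^2)\le p^*\le\theta$. Hence $1-p^*=(1+o(1))e^{-\mu}$.

For large $\mu$ we have $\mu_*\le2\mu e^{-\mu}$, so the second alternative in~\eqref{eq:cond} holds whenever $\nu\le e^{2\mu/5}$. In the rest of the proof we may therefore assume that
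\begin{equation}\label{eq:large}
\mu\ge\mu_0,\qquad \nu\ge e^{2\mu/5},\qquad 1-\gamma\le2\mu e^{-\mu}.
\end{equation}

\subsection{Large $\nu$: a mass-transport inequality}
Let $I$ be the event that $o$ is loose and its cluster is infinite. Let $t_o$ and $t'_o$ be the tiles of $X$ and $X'$ at $o$, and set
\[
\xi=\P(I,\ |t_o'|=1).
\]

\begin{lemma}\label{lem:mtp}
$\xi\le\P(I,\ |t'_o|\ge3)$.
\end{lemma}
\begin{proof}
By unimodularity, the conditional law of $X$ given $T$ does not depend on the choice of the root. Hence the mass-transport principle also holds for $(T,X,X')$. Form a graph whose nodes are the tiles and the loose vertices of the infinite clusters, and join each loose vertex to its two tiles. Its edges have density $2\P(I)$, and its nodes have density $\E[\ind_I(1+1/|t_o|+1/|t_o'|)]$. By (F4), the first density is at least the second. Since $X$ and $X'$ are exchangeable, this gives $\E[\ind_I(1-2/|t'_o|)]\ge0$. The factor $1-2/|t'_o|$ equals $-1$ when $|t'_o|=1$, equals $0$ when $|t'_o|=2$, and is always at most $1$.
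\end{proof}

\subsection{Cutting the tree at a vertex}
We use the Mecke formula for $\bT$ in the following form. Fix a finite rooted tree with edge types. The expected number of its root-preserving embeddings in $\bT$ is the product of the rates of its edges. Under the measure weighted by these embeddings, deleting the embedded edges leaves an independent copy of $\bT$ at each embedded vertex.

Let $\Pi_T$ denote the conditional law of $X$ given $T$. An edge is \emph{closed} in a tiling if none of its tiles uses the edge. The closed edges of $X$ are exactly the noise edges.

\begin{lemma}\label{lem:cavity}
Almost surely, the following holds for every loose vertex $u$ and every set $F$ of edges at $u$. Let $T_u$ be the component of $u$ in $T-F$, rooted at $u$. Then for every measurable set $\mathcal A$ of tilings of $T_u$,
\[
\P(F\text{ is closed in }X,\ X|_{T_u}\in\mathcal A\mid T)=\P(F\text{ is closed in }X\mid T)\,\Pi_{T_u}(\mathcal A).
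\]
\end{lemma}
\begin{proof}
By unimodularity and symmetry it suffices to take $u=o$. Sum over all sets $F$ of $j$ noise edges at $o$. By the Mecke formula, the resulting measure is $\nu^j/j!$ times a product measure. Under this product measure, $(T_o,X|_{T_o})$ is a copy of $(T,X)$ with a loose root, independent of the $j$ tiled trees beyond $F$. Here we use that deleting noise edges changes neither anchors nor tiles. Given all $j+1$ trees, the tiling of $T_o$ therefore has law $\Pi_{T_o}$.
\end{proof}

\subsection{Blocks and a first-moment bound}
Join two tiles of $X$ and $X'$ if they share an \emph{edge}, and call the connected components \emph{blocks}. A monomer is a block by itself. We bound blocks by counting patterns.

A \emph{pattern} consists of a finite tree $J$, with vertices marked left, right or anchor and with a left root, and two families of tiles $\cp,\cp'$ in $J$. Within each family the tiles have disjoint sets of loose vertices. The union of all the tiles is $J$, and the tiles are connected under edge sharing. An \emph{occurrence} is a copy of the pattern in $T$, rooted at $o$, such that
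\[
\cp\subseteq X,\qquad \cp'\subseteq X',\qquad\text{every edge of $J$ not used by $\cp$ is closed in }X .
\]
For a loose $u\in J$, let $T_u$ be its component in $T-E(J)$. We call $u$ an \emph{exit} of the occurrence if it is covered by $\cp'$ but not by $\cp$, and its cluster is infinite for the restrictions to $T_u$ of $X$ and of $X'\ominus\cp'$. Here $X'\ominus\cp'$ is obtained by replacing every tile of $\cp'$ by monomers. Set $a'_v=e^{\mu/2}$ if the loose vertex $v$ belongs to a hanging tile of $\cp'$, and $a'_v=1$ otherwise.

\begin{lemma}\label{lem:patterns}
There is an absolute constant $A$ such that the following holds under~\eqref{eq:large}. The expected number of occurrences with $m$ loose vertices is at most $(2A\mu^2)^me^{-m\mu/5}$. For $a\in\{1,e^{\mu/2}\}$, the expected number of those having an exit $u$ with $a'_u\le a$ is at most
\[
\xi\,a\,(2A\mu^2)^me^{-(m-1)\mu/5}.
\]
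\end{lemma}

\begin{proof}
\emph{Step 1: one pattern.}
Fix a pattern. Let $c$ be the number of its edges not used by $\cp$, and let $m_0$ be the number of its loose vertices not covered by $\cp$. Identify the vertices paired by $\cp$. An occurrence then gives an embedding of the resulting tree in $\bT$. It is injective, because two copies of a vertex of $\bT$ that both lie in $T$ are joined by a path in one hanging tile of $X$. If both lie in $J$, then so does this path, and the tile belongs to $\cp$.

A loose vertex covered by $\cp$ has no further common edge, which has probability $e^{-\mu}$. A loose vertex not covered by $\cp$ must be loose in its own copy of $\bT$, which has probability $1-\gamma$. Repeated use of~\eqref{eq:gibbs} gives $\P(\cp'\subseteq X'\mid T,X)\le\prod_{t'\in\cp'}w(t')$. By the Mecke formula, the expected number of embeddings that are occurrences is at most
\begin{equation}\label{eq:weight}
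\nu^{c}\,(1-\gamma)^{m_0}\prod_{t\in\cp}\rho(t)\prod_{t'\in\cp'}w(t').
\end{equation}
Here $\rho(t)=\mu^{k-1}e^{-\mu k}$ for a free tile with $k$ vertices, and $\rho(t)=\mu^ke^{-\mu k}$ for a hanging tile with $k$ pairs.

Now require in addition that a specified vertex $u$ is an exit. Apply~\eqref{eq:gibbs} to the tiles of $\cp'$. Afterwards $u$ is a monomer, so the edges of $J$ at $u$ are closed. By Lemma~\ref{lem:cavity}, the conditional probability of the requirements on $X'$ is at most
\[
\prod_{t'\in\cp'}w(t')\cdot
\Pi_{T_u}\big(\{x':\ u\text{ is a monomer of }x',\text{ and its cluster for }(X|_{T_u},x')\text{ is infinite}\}\big).
\]
All edges of $J$ at $u$ are noise edges. So in the Mecke formula, $(T_u,X|_{T_u})$ is an independent copy of $(T,X)$, up to an exchange of sides. The expectation of the last factor, on the event that $u$ is loose, is $\xi$. Thus~\eqref{eq:weight} remains valid with the factor $1-\gamma$ of $u$ replaced by $\xi$.

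\emph{Step 2: distributing the weight over the vertices.}
Let $j$ be the number of edges used by both families, so that $c=\sum_{t'\in\cp'}|E(t')|-j$. Set $a_v=e^{-\mu/2}$ if $v$ belongs to a hanging tile of $\cp$, and $a_v=e^{-\mu}$ otherwise. With products taken over loose vertices, the definitions give
\[
\nu^{|E(t')|}w(t')\le\prod_{v\in t'}\mu a'_v,\qquad \rho(t)\le\prod_{v\in t}\mu a_v .
\]
By~\eqref{eq:large}, the quantity~\eqref{eq:weight} is therefore at most $(2\mu^2)^m\nu^{-j}\prod_va_va'_v$. We have $a_va_v'\le1$ for every $v$, and $a_va'_v\le e^{-\mu/2}$ unless $v$ is covered by both families.

Suppose that $v$ lies in $t\in\cp$ and in $t'\in\cp'$. We claim that $t$ and $t'$ share an edge at $v$. Otherwise the branches of $J$ at $v$ split into those entered by $t$ and those entered by $t'$. Every other tile avoids $v$ and lies in a single branch. No chain of shared edges could then connect $t$ to $t'$, contrary to the definition of a pattern.

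Each shared edge has two endpoints, so the factor $\nu^{-j}$ supplies $\nu^{-1/2}\le e^{-\mu/5}$ to every vertex covered by both families. Hence~\eqref{eq:weight} is at most $(2\mu^2)^me^{-m\mu/5}$. With a specified exit $u$, the bound is $\xi a'_u(2\mu^2)^me^{-(m-1)\mu/5}$.

\emph{Step 3: summing over patterns.}
We sum over the isomorphism classes of marked rooted trees $J$, with weight $1/\aut(J)$, and over the choices of $\cp,\cp'$ and of the exit. Equivalently, we sum over marked plane trees with weight $1/\prod_vc_v!$, where $c_v$ is the number of children of $v$.

Every anchor of $J$ lies in a hanging tile, and each family has at most $m/2$ such tiles. So $J$ has at most $2m$ vertices. There are at most $4^{2m}$ plane trees, $3^{2m}$ markings, and $3^{2m}$ ways to specify which families use each edge. Apart from the two patterns that consist of one monomer, these data determine the tiles up to their pairings.

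For one family, the pairing at an anchor is an isomorphism between two rooted forests. The number of such isomorphisms is at most the product of the factorials of the numbers of children in either forest, counting the anchor as the common parent. Taking the geometric mean of the two products bounds the number of pairings of the family by $\prod_v\sqrt{\deg_J(v)!}$. For the two families together, the number of pairings is at most
\[
\prod_v(c_v+1)!\le2^{2m}\prod_vc_v!\,.
\]
The factorials cancel, and there are at most $m$ choices of the exit. The total weight of the choices is thus at most $A^m$ for an absolute constant $A$.
\end{proof}

\subsection{Completion of the proof}
Take $\mu_0$ so large that $2A\mu^2e^{-\mu/5}\le1/2$ for all $\mu\ge\mu_0$.

First, the blocks that cover $o$ are almost surely finite. In an infinite block, take a large finite connected family containing a tile at $o$, and add all tiles of $X$ that share an edge with its members. This gives occurrences with arbitrarily many loose vertices, which has probability zero by Lemma~\ref{lem:patterns}.

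Next suppose that $I$ holds, and let $\cb$ be the block of $t'_o$, with union $J$. Removing $\cb$ from its cluster leaves an infinite connected family of tiles, which meets $\cb$ at some loose vertex $u$. No tile outside $\cb$ uses an edge of $J$, so this family lies in $T_u$. Exactly one of the two tiles at $u$ belongs to $\cb$. If it is the tile of $X'$, then $\cb$ is an occurrence with exit $u$. Otherwise the same holds after exchanging $X$ and $X'$.

Suppose in addition that $|t_o'|\ge3$. This occurrence then contains a tile with at least three loose vertices, so $m\ge3$. If $m=3$, that tile contains $u$ and has an odd number of loose vertices. It is then a free tile of $\cp'$, and $a_u'=1$. Lemmas~\ref{lem:mtp} and~\ref{lem:patterns} and exchangeability give
\begin{align*}
\xi\le\P(I,\ |t'_o|\ge3)
&\le2\xi\Big[(2A\mu^2)^3e^{-2\mu/5}+e^{\mu/2}\sum_{m\ge4}(2A\mu^2)^me^{-(m-1)\mu/5}\Big]\\
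&\le2\xi\Big[(2A\mu^2)^3e^{-2\mu/5}+2(2A\mu^2)^4e^{-\mu/10}\Big].
\end{align*}
The last bracket does not depend on $\nu$, and it is below $1/4$ if $\mu_0$ is large enough. Hence $\xi=0$.

Finally, without any restriction on $t_o'$, the same argument gives
\[
\P(I)\le2\xi\,e^{\mu/2}\sum_{m\ge1}(2A\mu^2)^me^{-(m-1)\mu/5}=0 .
\]
By unimodularity, all clusters are almost surely finite. \qed

\end{document}
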